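# A Zariski pair of sextics detected by a change of sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artal, Carmona, Cogolludo and Tokunaga found a Zariski pair of sextics, each made of a conic and a quartic. This note reduces their theorem to two facts that are visible in the equations. On one quartic, the quadratic form of the conic equals $(x^2/y)^2$. On the other, it takes opposite signs at two real points. The only tool is the universal covering of the complement of a conic. A supplement shows, without computing presentations, that the fundamental groups also differ.

&nbsp;

The subject of this note is the pair of sextics $\mathcal C^{(1)},\mathcal C^{(2)}\subset\mathbb P^2$ introduced in [ACCT]. Each consists of a smooth conic and a quartic with a node and a tacnode, and the two components meet at one point only. The main theorem of [ACCT] says that they form a *Zariski pair* (cf. [A]). This means that their combinatorial data agree (degrees of the components, topological types of the singular points, and distribution of the local branches among the components), while the pairs $(\mathbb P^2,\mathcal C^{(1)})$ and $(\mathbb P^2,\mathcal C^{(2)})$ are not homeomorphic. The following techniques have been used for such curves.

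– *Invariants of the complement.* The proofs in [ACCT] use braid monodromy followed by a computer simplification of the groups, or Libgober's theory of characteristic varieties, or dihedral coverings and the Néron–Severi lattices of K3 surfaces. For the lattice approach in general, see [Sh].

– *Splitting in the double plane branched along the conic.* Here one splits the preimage of the quartic in $\mathbb P^1\times\mathbb P^1$, determines the bidegrees of its components, and uses a theorem that makes these bidegrees topological invariants (cf. [A-T], [T], [B-S]). The bidegrees $(2,2)$ and $(1,3)$ already appear in [ACC, §5] for another pair of sextics. This is the shortest earlier route to the theorem that I know.

– *Linking invariants and connected numbers.* These record how a covering branched along one part of a curve restricts to the other part (cf. [G-M], [S]). For real line arrangements, such an invariant is read off a real diagram in [G-V].

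The invariant used below is a variant of Shirane's connected number [S]. It asks whether the double covering has a continuous section over the quartic once the tacnode and the point of contact have been deleted. The simplification is that complex conjugation excludes such a section by a comparison of two signs. Nothing has to be factored or parametrized in the covering, and neither bidegrees nor their invariance are needed. The link between the sign of a branch equation and the lifts of conjugation is classical in real algebraic geometry (cf. [Ar]). I am not aware of an earlier use of it for this pair.

In §1 the curves are defined and their combinatorics is checked. Section §2 proves the main theorem. Section §3, which that proof does not need, recovers the further result of [ACCT] that the fundamental groups are not isomorphic. Only the equations are taken from [ACCT].

## §1.- The two curves

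For $i=1,2$ put $\mathcal C^{(i)}=K_i\cup Q_i$, where $K_i=\{q_i=0\}$ and $Q_i=\{f_i=0\}$ are as follows.

**Example 1.1.**
$$q_1=8z^2-20yz+36xz+17y^2-18xy,$$
$$f_1=8x^2z^2-16xy^2z+52x^2yz-36x^3z-37x^2y^2+18x^3y-y^4+20xy^3 .$$

**Example 1.2.**
$$q_2=3x^2+2xy+108z^2,\qquad f_2=y^2q_2-x^4 .$$

Write $T=[0:0:1]$, $P_1=[1:0:0]$ and $P_2=[0:1:0]$. The next proposition is stated in [ACCT] as part of the examples. Its verification is included for completeness.

**Proposition 1.3.** *For $i=1,2$:*

P1. *The conic $K_i$ is smooth.*

P2. *The quartic $Q_i$ is irreducible. Its singularities are one node ($\mathbb A_1$) and a tacnode ($\mathbb A_3$) at $T$.*

P3. *$K_i\cap Q_i=\{P_i\}$, and this point is of type $\mathbb A_{15}$ on $\mathcal C^{(i)}$.*

*In particular, the two sextics have the same combinatorial data.*

*Proof.* The forms $q_1$ and $q_2$ have determinants $-2916$ and $-108$, which gives P1.

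For P2, complete the square in $z$:
$$2f_1=\big(4xz-(x-y)(9x-4y)\big)^2-9(x-y)^2(9x^2-12xy+2y^2),$$
$$f_2=108y^2z^2-x(x+y)^2(x-2y).$$
Work in the chart $x=1$ for $Q_1$ and in the chart $y=1$ for $Q_2$. In suitable coordinates the quartic becomes $w^2=p(u)$, where $p$ has one double root and two simple roots. This affine curve is irreducible, and its only singular point is a node. The only point of $Q_i$ outside the chart is $T$. There the local equations are $8x^2-16xy^2-y^4$ and $108y^2-x^4$ respectively, up to terms of higher weight. So $T$ is a tacnode.

For P3, the equations $q_2=f_2=0$ give $x=0$ and then $z=0$. For the first curve, the identities
$$81f_1+(81x^2-90xy-36xz+5y^2+4yz+8z^2)\,q_1=4(y-2z)^4,\qquad q_1(x,2z,z)=36z^2$$
show that $q_1=f_1=0$ forces $y=z=0$. Both components are smooth at $P_i$, and by Bézout's theorem they meet there with multiplicity $8$. □

**Main theorem 1.4** ([ACCT]). *$(\mathcal C^{(1)},\mathcal C^{(2)})$ is a Zariski pair.*

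## §2.- Real points and the double covering

Consider
$$S_i=\{v\in\mathbb C^3: q_i(v)=1\},\qquad \rho_i:S_i\to\mathbb P^2\setminus K_i,\quad v\mapsto[v].$$
This is an unramified covering with fibers $\{\pm v\}$. The affine quadric $S_i$ has the homotopy type of a $2$-sphere, so $\rho_i$ is the universal covering. Put
$$N_i=Q_i\setminus\{P_i,T\}\subset\mathbb P^2\setminus K_i .$$
This set contains the node. It is connected, being an irreducible curve minus two points, and it is invariant under complex conjugation.

**Lemma 2.1.** *The covering $\rho_2$ has a continuous section over $N_2$.*

*Proof.* The line $x=0$ meets $Q_2$ only at $P_2$ and $T$. Hence
$$s([x:y:z])=\frac{y}{x^2}\,(x,y,z)$$
is well defined on $N_2$, and there $q_2(s)=y^2q_2/x^4=1$. □

**Lemma 2.2.** *The covering $\rho_1$ has no continuous section over $N_1$.*

*Proof.* Suppose that $s$ is one. For $p\in N_1$, both $s(\bar p)$ and $\overline{s(p)}$ lie in the fiber over $\bar p$. Thus
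$$s(\bar p)=\varepsilon\,\overline{s(p)},\qquad \varepsilon=\pm1,$$
and $\varepsilon$ does not depend on $p$ because $N_1$ is connected.

If $p=[v]$ with $v$ real, then $s(p)=\pm v/\sqrt{q_1(v)}$. This vector is real when $q_1(v)>0$ and purely imaginary when $q_1(v)<0$. So $q_1$ has sign $\varepsilon$ at every real point of $N_1$. However,
$$f_1(x,y,0)=y(x-y)^2(18x-y),\qquad q_1(x,y,0)=y(17y-18x).$$
Therefore $[1:1:0]$ and $[1:18:0]$ belong to $N_1$, while $q_1(1,1,0)<0<q_1(1,18,0)$. This is a contradiction. □

*Proof of Theorem 1.4.* By Proposition 1.3, it remains to exclude a homeomorphism $h:(\mathbb P^2,\mathcal C^{(1)})\to(\mathbb P^2,\mathcal C^{(2)})$.

The three singular points of $\mathcal C^{(i)}$ have distinct topological types, since their two branches have linking numbers $1$, $2$ and $8$. So $h(T)=T$ and $h(P_1)=P_2$. The connected components of $\mathcal C^{(i)}\setminus\{P_i\}$ are $K_i\setminus\{P_i\}$ and $Q_i\setminus\{P_i\}$, and $T$ lies in the second. Hence $h(K_1)=K_2$ and $h(N_1)=N_2$.

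Now $h$ lifts to a homeomorphism $\tilde h:S_1\to S_2$ of the universal coverings. If $s$ is the section of Lemma 2.1, then $\tilde h^{-1}\circ s\circ h$ is a section of $\rho_1$ over $N_1$. This contradicts Lemma 2.2. □

**Remark 2.3.** The line $x=0$ of Lemma 2.1 is the tangent at $P_2$. That it passes through $T$ is the special position studied in [ACCT].

Exactly one singular point of the quartic has to be deleted. If $T$ is kept, neither covering has a section, because $s$ has opposite limits along the two branches of $Q_2$ at $T$. If the node is deleted as well, both coverings have sections, because the normalization of $Q_i\setminus\{P_i\}$ is $\mathbb C$.

## §3.- Fundamental groups

Let $G_i=\pi_1(\mathbb P^2\setminus\mathcal C^{(i)})$. Lemma 2.2 also leads to a distinction between these groups, by way of their subgroups of index two. This section does use bidegrees, in the manner of [ACC, §5] and [A-T]. It relies on three standard facts.

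(a) Let $D$ be a curve with components $D_1,\dots,D_r$ on a simply connected smooth projective surface $X$. By Lefschetz duality, $H_1(X\setminus D)$ is the cokernel of the map $H_2(X)\to\mathbb Z^r$, $c\mapsto(c\cdot D_j)_j$.

(b) For a curve $D$ on a smooth connected surface $U$, the map $\pi_1(U\setminus D)\to\pi_1(U)$ is onto. Its kernel is normally generated by meridians of the components of $D$.

(c) A dominant morphism from a smooth connected surface to a smooth curve is onto on fundamental groups if its general fiber is connected. Indeed, it is a locally trivial fibration over the complement of a finite set [V, Cor. 5.1].

Put $V_i=S_i\setminus\{f_i=0\}$. Then $\pi_1(V_i)$ has index two in $G_i$ and contains the meridians of $Q_i$. Embed $S_i$ as the part $w\ne0$ of the smooth quadric
$$X_i=\{w^2=q_i\}\subset\mathbb P^3,\qquad X_i\cong\mathbb P^1\times\mathbb P^1 .$$
The curve $w=0$ has bidegree $(1,1)$, and the curve $f_i=0$ is reduced of bidegree $(4,4)$. The latter is irreducible, or has two components exchanged by $w\mapsto -w$. This involution also exchanges the rulings, and no irreducible curve has bidegree $(0,4)$. So (a) leaves three cases:

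| components of $\{f_i=0\}$ | $H_1(V_i)$ |
|---|---|
| $(4,4)$ | $\mathbb Z$ |
| $(1,3)+(3,1)$ | $\mathbb Z\oplus\mathbb Z/2$ |
| $(2,2)+(2,2)$ | $\mathbb Z^2$ |

**Lemma 3.1.** *The abelianization of $\pi_1(V_1)$ is a quotient of $\mathbb Z\oplus\mathbb Z/2$.*

*Proof.* It suffices to exclude the third case. In that case the two components are cut out by quadrics $A\pm wB$, where $A,B\in\mathbb C[x,y,z]$ are forms of degrees $2$ and $1$. After scaling,
$$f_1=A^2-q_1B^2 .$$
Since $f_1$ is irreducible, $A$ and $B$ are nonzero and coprime. So they have two common zeros, counted with multiplicity.

Each common zero is a singular point of $Q_1$, and hence $q_1\neq0$ there. The quadratic part of $f_1$ at such a point is $(dA)^2-q_1(dB)^2$, so the point is a node exactly when it is a simple common zero. As $Q_1$ has only one node, there is a single common zero, of multiplicity two, and it is $T$.

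It follows that $A$ does not vanish on $N_1$. Then $[v]\mapsto (B(v)/A(v))\,v$ is a section of $\rho_1$ over $N_1$, contrary to Lemma 2.2. □

**Lemma 3.2.** *Every subgroup of index two in $G_2$ maps onto $\mathbb Z^2$, $(\mathbb Z/4)^2$ or $(\mathbb Z/2)^3$.*

*Proof.* By (a), the abelianization of $G_2$ is $\mathbb Z\oplus\mathbb Z/2$, so there are exactly three such subgroups. One is $\pi_1(V_2)$. Its abelianization is $\mathbb Z^2$, because $f_2=(wy-x^2)(wy+x^2)$ on $X_2$.

To find the other two, consider
$$\varphi=\frac{x^4}{f_2}=\frac{y^2q_2}{f_2}-1:\ \mathbb P^2\setminus\big(\mathcal C^{(2)}\cup\{xy=0\}\big)\longrightarrow\mathbb C\setminus\{0,-1\}.$$
In the chart $y=1$, the fiber over $c$ is
$$108z^2=(1+c^{-1})x^4-3x^2-2x,\qquad x\ne0 .$$
It is irreducible, since the right side has a simple root at $0$. By (c), $\varphi_*$ maps onto the free group on standard loops $a$ and $b$ around $0$ and $-1$.

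Meridians of $x=0$, of $y=0$ and of $Q_2$ are sent to conjugates of $a^4$, $b^2$ and $(ab)^{-1}$ respectively. By (b), $G_2$ therefore maps onto $\langle a,b\mid a^4=b^2=1\rangle$. This free product has the following subgroups of index two:
$$\langle a,\,bab\rangle\cong\mathbb Z/4*\mathbb Z/4,\qquad \langle a^2,\,b,\,aba^{-1}\rangle\cong\mathbb Z/2*\mathbb Z/2*\mathbb Z/2 .$$
Neither contains $ab$, so their preimages in $G_2$ differ from $\pi_1(V_2)$. These preimages are the two remaining subgroups, and they map onto $(\mathbb Z/4)^2$ and $(\mathbb Z/2)^3$. □

**Theorem 3.3** ([ACCT]). *$G_1\not\cong G_2$. Hence the complements of the two sextics are not homotopy equivalent.*

*Proof.* None of the three abelian groups in Lemma 3.2 is a quotient of $\mathbb Z\oplus\mathbb Z/2$. By Lemma 3.1, no subgroup of index two in $G_2$ is isomorphic to $\pi_1(V_1)$. □
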